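# State independent uncertainty regions from eigenvalue minimization and entropy maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the values that the variances of $N$ observables can take jointly in dimension $M$. Bounds on weighted sums of variances describe only the convex hull of this region, and can miss the true trade-off by a factor proportional to $N$. We extend the ground state method of Giorda, Maccone and Riccardi to the region itself. Given target variances, our deterministic procedure either proves that no state has them, or finds a state that reproduces every one of them with relative error $\epsilon$. For arbitrary observables it runs in time $M^{O(1/\epsilon)}$ times a polynomial in the input length. It also handles convex conditions on the variances and on the state, and covariance matrices. Under the Gap Exponential Time Hypothesis, the order $1/\epsilon$ of the exponent is optimal.

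## I. Introduction

A preparation uncertainty relation limits how sharp several observables can be in the same state [1]. State independent relations are especially useful, since they serve as benchmarks in entanglement detection and spin squeezing [2–4]. For Hermitian operators $A_1,\dots,A_N$ on an $M$ dimensional space $\mathcal H_M$, all such relations for variances are encoded in the *uncertainty region* [5,6]

$$
\Omega=\{v(\rho):\rho\text{ a state}\},\qquad v_n(\rho)=\Delta^2_\rho A_n .
$$

Most work concerns a single number attached to it, the best lower bound $l_B$ for $V_{Tot}(\rho)=\sum_n v_n(\rho)$. However, $\Omega$ need not be convex. Even exact knowledge of $l_B$ for every weighting of the observables therefore does not tell us whether prescribed variances can be reached simultaneously.

The available strategies are of several kinds. Exact results exist for qubit observables [7] and for generators of Lie algebras [8]. The seesaw algorithm of [5] approaches $l_B$ from above, but may stop at a local minimum. Certified bounds come from the joint numerical range [9,10], or from minimizing the lowest eigenvalue of $\sum_n(A_n-x_n)^2$ over the possible mean values $x$ [9,11]. The numerical range has also been used to study the covariance matrices of a pair of observables [12]. These approaches are effective for few observables, but a grid of mean values grows exponentially with $N$. State polynomial optimization gives a convergent hierarchy for additive relations [13].

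Giorda, Maccone and Riccardi [14] wrote the variance as an expectation value on two copies of the system:

$$
\Delta^2_\rho B=\operatorname{tr}\big(\rho^{\otimes2}H[B]\big),\qquad H[B]=\tfrac12(B\otimes\mathbb I-\mathbb I\otimes B)^2. \tag{1}
$$

With $H_n=H[A_n]$, the ground state energy of $H_{Tot}=\sum_nH_n$ bounds $l_B$ from below. This energy can vanish. They therefore refined the bound by using different Hamiltonians on different subsets of states, labelled by the mean of one observable. Their bounds come with no a priori guarantee of accuracy. One may also add more copies, as in the symmetric extension hierarchy [15], for which optimal de Finetti estimates are now known [16]. Those estimates are additive, and they approximate *mixtures* of product states, which again gives only the convex hull of $\Omega$.

Here we show how to choose the subsets of states adaptively, so that polynomially many of them resolve the non-convex region with a relative error on each variance. To our knowledge, no earlier method does this at a cost polynomial in both $M$ and $N$.

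Our ingredients have familiar origins. We use Cheeger's inequality for reversible Markov chains [17,18] and the Pythagorean inequality for relative entropy [19]. Entropy is a standard measure of progress when rounding convex relaxations [20], and branch-and-bound has been applied to optimization over separable states [21]. What we add is a branching rule which removes spurious correlations between the copies and provably generates a small tree.

Section II contains the general results. Section III gives examples, including one in which all sum relations fail by an arbitrarily large factor. The longer proofs are in the Appendices.

## II. General Results

### A. Copies and cuts

We assume $M\ge2$ and make no assumption on the spectra of the $A_n$. Fix an integer $k\geq1$ and put

$$
C_k=1+\frac{161}{k}.
$$

Let $\mathcal S$ be the set of permutation invariant density operators on $\mathcal H_M^{\otimes2k}$. For $\omega\in\mathcal S$ we write $\rho_\omega$ for the state of one copy. We define $u_n(\omega)=\operatorname{tr}\omega H_n$, where $H_n$ acts on the first two copies. Both $\rho_\omega$ and $u(\omega)$ are linear in $\omega$, and (1) gives $u(\rho^{\otimes2k})=v(\rho)$. For correlated $\omega$, the vector $u(\omega)$ may be much smaller than $v(\rho_\omega)$. We first show how to detect this.

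Divide the copies into two blocks of $k$. For a Hermitian $B$, let $\bar B=\frac1k\sum_{i=1}^kB^{(i)}$ be its average over one block. A *cut* of $B$ is a pair of projectors $P$ and $Q=\mathbb I-P$, where $P$ is the spectral projector of $\bar B$ on an interval $(y,\infty)$. Measuring the cut on both blocks gives the probabilities

$$
a=\operatorname{tr}\omega(P\otimes P),\qquad b=\operatorname{tr}\omega(Q\otimes Q),\qquad c=\operatorname{tr}\omega(P\otimes Q)=\operatorname{tr}\omega(Q\otimes P),
$$

with $a+b+2c=1$. We call the cut *sparse* for $\omega$ if $8c<\min(a,b)$. In that case the two blocks rarely disagree, even compared with the probability of the rarer outcome.

**Proposition 1.** *Let $\omega\in\mathcal S$, let $B$ be Hermitian, and put $u=\operatorname{tr}\omega H[B]$. Then*

*i) $\Delta^2_{\rho_\omega}B\ge(1-\frac1{2k})u$;*

*ii) if no cut of $B$ is sparse for $\omega$, then $\Delta^2_{\rho_\omega}B\le C_ku$;*

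*iii) if $\|B\|\le1$, $\xi\ge0$ and every cut of $B$ satisfies $\min(a,b)\le8c+\xi$, then $\Delta^2_{\rho_\omega}B\le C_ku+8\xi$.*

The proof is in Appendix A.

A sparse cut can be eliminated by a choice between two linear constraints. Define

$$
\begin{aligned}
T_P&=P\otimes P-\tfrac12(P\otimes Q+Q\otimes P),\\
T_Q&=Q\otimes Q-\tfrac12(P\otimes Q+Q\otimes P).
\end{aligned}
$$

Their expectation values are $a-c$ and $b-c$. On a product state $\rho^{\otimes 2k}$ with $p=\operatorname{tr}\rho^{\otimes k}P$, these equal $p(2p-1)$ and $(1-p)(1-2p)$. Hence, for every state $\rho$,

$$
\operatorname{tr}\rho^{\otimes2k}T_P\le0\qquad\text{or}\qquad\operatorname{tr}\rho^{\otimes2k}T_Q\le0. \tag{2}
$$

Any $\omega$ that satisfies either constraint has $\min(a,b)\le c$, so the cut is not sparse for it.

### B. Entropy controls the number of cases

Each use of (2) doubles the number of cases, and there are many cuts. The next result shows that the number of nonempty cases stays small if we only use cuts that are sparse for the state of maximal entropy.

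Let $S$ be the von Neumann entropy and $D$ the relative entropy, both with natural logarithms. For a compact convex set $\mathcal K\subseteq\mathcal S$ define

$$
W(\mathcal K)=\max_{\omega\in\mathcal K}e^{3S(\omega)},\qquad W(\emptyset)=0 .
$$

**Proposition 2.** *Let $\omega_*$ maximize the entropy on $\mathcal K$, and let $(P,Q)$ be sparse for $\omega_*$. Put $\mathcal K_P=\{\omega\in\mathcal K:\operatorname{tr}\omega T_P\le0\}$, and define $\mathcal K_Q$ in the same way. Then*

$$
W(\mathcal K_P)+W(\mathcal K_Q)\le W(\mathcal K).
$$

*Proof.* Take $\tau\in\mathcal K$ and $\tau_s=(1-s)\omega_*+s\tau$ with $0<s<1$. We have the identity

$$
S(\tau_s)=(1-s)\big[S(\omega_*)+D(\omega_*\|\tau_s)\big]+s\big[S(\tau)+D(\tau\|\tau_s)\big]. \tag{3}
$$

Since $S(\tau_s)\le S(\omega_*)$, it follows that $S(\omega_*)-S(\tau)\ge D(\tau\|\tau_s)$. Letting $s\to0$ and using lower semicontinuity gives

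$$
S(\omega_*)-S(\tau)\ge D(\tau\|\omega_*). \tag{4}
$$

For any Hermitian $T$ and real $\lambda$, monotonicity of $D$ under the measurement of $T$ and the classical Gibbs variational principle give

$$
-D(\tau\|\omega_*)-\lambda\operatorname{tr}\tau T\le\ln\operatorname{tr}\omega_*e^{-\lambda T}. \tag{5}
$$

In Appendix B we show that sparsity provides $\lambda_P,\lambda_Q\ge0$ for which $z_P=\operatorname{tr}\omega_*e^{-\lambda_PT_P}$ and $z_Q=\operatorname{tr}\omega_*e^{-\lambda_QT_Q}$ obey

$$
z_P^3+z_Q^3\le1. \tag{6}
$$

If $\tau\in\mathcal K_P$, then (4) and (5) give $S(\tau)\le S(\omega_*)+\ln z_P$. Thus $W(\mathcal K_P)\le z_P^3W(\mathcal K)$, and likewise for $Q$. Adding the two bounds proves the claim. ∎

The proposition holds however small $\min(a,b)$ is. This matters because a very unlikely outcome can dominate a variance.

### C. Strategy for the whole uncertainty region

Let $\mathcal C$ be any closed convex set of pairs $(\rho,u)$, where $\rho$ is a state and $u\in\mathbb R^N$. Call $\rho$ *admissible* if $(\rho,v(\rho))\in\mathcal C$. For instance, the condition $u=t$ asks whether $t\in\Omega$, and the condition $u\le t$ asks whether $N$ noise levels can be met together. The admissible states need not form a convex set.

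We build a binary tree of convex sets, with root

$$
\mathcal K_0=\{\omega\in\mathcal S:(\rho_\omega,u(\omega))\in\mathcal C\}.
$$

Each node $\mathcal K$ is treated as follows.

1. If $\mathcal K$ is empty, discard it. Otherwise find its state $\omega_*$ of maximal entropy.
2. If $v_n(\rho_{\omega_*})\le C_ku_n(\omega_*)$ for all $n$, stop and return $(\rho_{\omega_*},u(\omega_*))$.
3. Otherwise, by Proposition 1, some $A_n$ has a cut that is sparse for $\omega_*$. Choose one and give $\mathcal K$ the children $\mathcal K_P$ and $\mathcal K_Q$.

Step 1 is a convex optimization problem. Our main result is the following.

**Proposition 3.** *For any observables and any $\mathcal C$, the procedure ends after at most $2NM^{7k}+1$ nodes, in one of two ways:*

*i) all leaves are discarded, and no admissible state exists;*

*ii) it returns a pair $(\rho,u)\in\mathcal C$ such that, for every $n$,*

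$$
\Big(1-\frac1{2k}\Big)u_n\le\Delta^2_\rho A_n\le\Big(1+\frac{161}k\Big)u_n. \tag{7}
$$

*Proof.* If $\rho$ is admissible, then $\rho^{\otimes2k}\in\mathcal K_0$. By (2), whenever this state belongs to a node that is split, it belongs to one of the children. So the leaves cannot all be empty, which proves *i)*. The inequalities (7) follow from step 2 and Proposition 1 *i)*.

It remains to count the nodes. A cut used at one node is not sparse for any state in its descendants, so no cut is used twice along a path. Each $A_n$ has at most $M^k-1$ cuts with $P,Q\ne0$. The tree therefore has at most $NM^k$ levels.

By Proposition 2, the sum of $W$ over any level is at most $W(\mathcal K_0)\le M^{6k}$. A nonempty node has $W\ge1$, so each level contains at most $M^{6k}$ nonempty nodes. There are thus at most $NM^{7k}$ nonempty nodes, and every node other than the root is one of the two children of such a node. ∎

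The error in (7) depends on neither $M$, $N$ nor the norms of the observables. It is relative to each variance separately, even when the variances have very different sizes. Conditions that involve only $\rho$ are satisfied exactly.

### D. Lower bounds as ground state energies

A negative answer can be converted into a list of eigenvalue problems. Let $f$ be a norm on $\mathbb R^N$ that is nondecreasing in each coordinate on nonnegative vectors, and let

$$
l_f=\min_\rho f(v(\rho)).
$$

The $\ell_1$ norm gives $l_B$. The $\ell_\infty$ norm gives the smallest common bound on all the variances.

**Proposition 4.** *Run the procedure with the condition $f(u)\le l$, where $l\geq0$.*

*i) If it returns a state $\rho$, then $l_f\le f(v(\rho))\le C_kl$.*

*ii) Otherwise, each leaf, with constraint operators $T_j$, provides a Hamiltonian*

$$
G=\sum_nw_nH_n+\sum_jy_jT_j,
$$

*understood as averaged over permutations of the copies. Here $y_j\ge0$, and $w\cdot u\le f(u)$ for all $u$. The ground state energies of these Hamiltonians satisfy*

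$$
l<\min_G\varepsilon_{gs}(G)\le l_f .
$$

*Case ii) occurs whenever $l<l_f/C_k$. For the sum of variances one may take $\sum_nw_nH_n=H_{Tot}$.*

*Proof.* Result *i)* follows from (7). It also shows that no state can be returned when $l<l_f/C_k$.

For *ii)*, write $[x]_+=\max(x,0)$ and fix a leaf. Since the leaf is empty, $\sum_j[\operatorname{tr}\omega T_j]_+$ is strictly positive on the compact subset of $\mathcal S$ where $f(u(\omega))\le l$. For large enough $\Lambda$ we therefore have

$$
f(u(\omega))+\Lambda\sum_j[\operatorname{tr}\omega T_j]_+>l\qquad\text{for all }\omega\in\mathcal S .
$$

The left side is the maximum of $\operatorname{tr}\omega G$ over $w$ in the dual unit ball of $f$ and $y_j\in[0,\Lambda]$. By the minimax theorem, a single choice of $(w,y)$ gives $\operatorname{tr}\omega G>l$ throughout $\mathcal S$. As $G$ is permutation invariant, its minimum over $\mathcal S$ is $\varepsilon_{gs}(G)$.

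Conversely, by (2) every $\rho$ satisfies $\operatorname{tr}\rho^{\otimes2k}T_j\le0$ for all the operators $T_j$ of some leaf. For that leaf,

$$
\varepsilon_{gs}(G)\le\operatorname{tr}\rho^{\otimes2k}G\le w\cdot v(\rho)\le f(v(\rho)).
$$

For the $\ell_1$ norm we have $w_n\le1$. Since $H_n\ge0$, raising each $w_n$ to $1$ preserves both bounds. ∎

Bisection on $l$ thus brackets $l_f$ within the factor $C_k$, up to the bisection step. The upper bound comes with a state. The lower bound can be verified by diagonalizations alone, without repeating the entropy maximizations. For $k=1$ the Hamiltonians act on the same doubled space as those of [14], and they already give a universal constant factor.

### E. Running time and its optimality

So far we have counted exactly solved convex problems. We now allow for finite precision, and at the same time pass to covariance matrices. Let $\Gamma(\rho)$ be the real symmetric matrix defined by $g^T\Gamma(\rho)g=\Delta^2_\rho(\sum_ng_nA_n)$. Let $\mathcal L(\rho,U)$ be a Hermitian matrix that depends affinely on a state $\rho$ and on a real symmetric $N\times N$ matrix $U$. Any list of linear equations and inequalities can be written as $\mathcal L\preceq0$.

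**Proposition 5.** *Let the $A_n$, $\mathcal L$ and $\eta\in(0,1)$ be given by rational data. A deterministic algorithm, with running time polynomial in $M^k$, the input length and $\log(1/\eta)$, does one of the following:*

*i) it correctly declares that no state satisfies $\mathcal L(\rho,\Gamma(\rho))\preceq0$;*

*ii) it returns a state $\rho$ and a matrix $U$ with*

$$
\mathcal L(\rho,U)\preceq\eta\mathbb I,\qquad\Big(1-\frac1{2k}\Big)U\preceq\Gamma(\rho)\preceq C_kU+\eta\mathbb I .
$$

The proof is in Appendix C.

Given targets $t_n>0$ and $0<\epsilon\le1$, impose $U_{nn}=t_n$ and choose $k=\lceil200/\epsilon\rceil$ and $\eta=\epsilon\min_nt_n/15$. In time $M^{O(1/\epsilon)}$ times a polynomial in the input length, we then either prove that $t\notin\Omega$ or find a state with

$$
|\Delta^2_\rho A_n-t_n|\le\epsilon t_n\qquad\text{for all }n .
$$

Imposing $U_{nn}\le t_n$ instead, we either exclude $v(\rho)\le t$ or find a state with $v(\rho)\le(1+\epsilon)t$. The next result shows that the exponent is already necessary for this second task.

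**Proposition 6.** *Let $q\ge500$ be even. From a graph with $m$ vertices one can construct, in polynomial time, $N\le M^2$ observables in dimension $M=2qm$ and targets $t_n>0$ such that:*

*i) if the graph has a clique of size $q$, some state satisfies $v(\rho)\le t$;*

*ii) if some state satisfies $v(\rho)\le(1+\frac1{4q})t$, the graph has a clique of size $q/2$.*

The proof is in Appendix D.

The Gap Exponential Time Hypothesis (Gap-ETH) states that, for some fixed positive fraction, no $2^{o(n)}$-time algorithm distinguishes satisfiable 3SAT formulas on $n$ variables from those in which every assignment violates that fraction of the clauses. Under this hypothesis, Chalermsook et al. [22] proved the following. There is a $\delta>0$ such that, for all large enough fixed integers $q\ge r$, graphs with a $q$-clique cannot be distinguished from graphs with no $r$-clique in time $O(m^{\delta r})$.

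Take $r=q/2$, with $q$ the largest even integer not exceeding $1/(4\epsilon)$. Proposition 6 then shows that, under Gap-ETH, there is a constant $\delta'>0$ such that no algorithm solves the second task in time $O(M^{\delta'/\epsilon})$, for any sufficiently small $\epsilon$. This lower bound concerns simultaneous conditions on the variances. We do not claim it for the single number $l_B$.

The main limitation of the method is the size of its constants, which we have not optimized. The worst-case guarantee needs many copies, and we have not tested the procedure numerically. On the other hand, a refutation is valid for every $k$ and every choice of cuts. Well chosen cuts can do far better than the guarantee, as the first example shows.

## III. Examples

### A. A trade-off that sums of variances cannot detect

On $\mathbb C^r\otimes\mathbb C^2$ let $\Pi_j=|j\rangle\langle j|$, and fix $R>0$. Consider the $N=3r+1$ observables

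$$
A_{j\alpha}=\Pi_j\otimes\sigma_\alpha\quad(\alpha=x,y,z),\qquad Z=R\sum_{j=1}^rj\,\Pi_j\otimes\mathbb I .
$$

We seek $l_\infty=\min_\rho\max_nv_n(\rho)$.

Let $\rho_j$ have label $j$ and Bloch vector $(1,1,1)/\sqrt3$. The three observables $A_{j\alpha}$ have variance $2/3$ in this state, and all the others have variance zero. Hence $l_\infty\le2/3$. Averaging over $j$ also shows that, for any weights $w_n\ge0$ with sum one,

$$
\min_\rho\sum_nw_nv_n(\rho)\le\frac2{3r}.
$$

No weighted sum relation, even an exact one, can therefore give a bound on $l_\infty$ above $2/(3r)$.

Now take $k=1$ and use the cuts of $Z$. Let $T_j^>$ be the operator $T_P$ for the projector $P$ on labels larger than $j$. Let $T_j^<$ be the operator $T_Q$ for the projector $Q$ on labels smaller than $j$. Both have nonpositive expectation on $\rho^{\otimes2}$ when $j$ is a median of the label in $\rho$. Define

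$$
G_j=\frac13\sum_\alpha H[A_{j\alpha}]+\frac{H[Z]}{R^2}+\frac23\big(T_j^>+T_j^<\big).
$$

This operator is block diagonal in the labels of the two copies. Its three terms have the following lower bounds.

| Labels | First term | Second term | Third term |
|---|---|---|---|
| Both equal to $j$ | $2/3$ | $0$ | $0$ |
| Both above $j$, or both below | $0$ | $0$ | $2/3$ |
| Exactly one equal to $j$ | $1/2$ | $1/2$ | $-1/3$ |
| On opposite sides of $j$ | $0$ | $2$ | $-2/3$ |

In the first row we used $\sum_\alpha\sigma_\alpha\otimes\sigma_\alpha\le\mathbb I$. Thus $\varepsilon_{gs}(G_j)\ge2/3$ for every $j$. Every state has a median label, so

$$
\frac{2}{3(1+R^{-2})}\le l_\infty\le\frac23 .
$$

For $R=10$, these $r$ Hamiltonians on two copies determine $l_\infty$ within one percent. The best sum relation is smaller by a factor of about $r$ or more.

### B. Spin squeezing with conditions on the state

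For the spin components $J_X,J_Z$, the Hamiltonian $H_{Tot}$ has a maximally entangled ground state of zero energy [14]. In that state the two copies always give the same value of $J_Z$. Every nontrivial cut of $J_Z$ then has $c=0$ and $a,b>0$, so a single cut removes this state from both branches.

In applications one often prescribes the polarization as well [3,4], and noise may force the state to be mixed. The conditions

$$
\operatorname{tr}\rho J_Z=\mu,\qquad S(\rho)\ge s,\qquad u_X\le t_X,\qquad u_Z\le t_Z
$$

define a convex set $\mathcal C$. Proposition 3 either refutes them or returns a state that meets the first two exactly and the variance bounds within the factor $C_k$. Adding variance conditions for further observables increases the bound on the number of nodes only linearly.

## IV. Conclusions

We have extended the Hamiltonian approach to state independent uncertainty relations from one sum of variances to the whole uncertainty region. The two-copy expression for a variance can be inaccurate only if some cut is sparse. Splitting along cuts that are sparse for the state of maximal entropy produces polynomially many cases. This gives a deterministic approximation scheme for any number of observables, with a relative error on every variance and, under Gap-ETH, an exponent of optimal order.

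Several questions remain. Sharper cuts may reduce the constants substantially. It would be useful to reach arbitrary accuracy with a polynomial tree while keeping only two copies. Finally, our proofs assume finite dimension. Since the width of the tree is governed by an entropy, an extension to unbounded observables under an energy constraint seems worth investigating.

## Appendix A: Proof of Proposition 1

Measure $B$ on all copies and call the outcomes $X_1,\dots,X_{2k}$. These variables are exchangeable. With $\gamma=\operatorname{Cov}(X_1,X_2)$ we have

$$
u=\tfrac12\mathbb E(X_1-X_2)^2,\qquad\Delta^2_{\rho_\omega}B=u+\gamma .
$$

The average of all $2k$ outcomes has variance $\gamma+u/(2k)\ge0$, which proves *i)*.

Let $Y,Y'$ be the averages over the two blocks. Then $\operatorname{Var}Y=\gamma+u/k$ and $\operatorname{Cov}(Y,Y')=\gamma$. Hence

$$
\mathbb E(Y-Y')^2=\frac{2u}k,\qquad\Delta^2_{\rho_\omega}B=\operatorname{Var}Y+\Big(1-\frac1k\Big)u. \tag{A1}
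$$

We prove *iii)* by the usual argument for Cheeger's inequality [17,18]. Let $\mu\in[-1,1]$ be a median of $Y$, and put $E=\mathbb E(Y-\mu)^2$. Write $c(y)=\Pr(Y>y,\,Y'\le y)$. The hypothesis says that

$$
h(y):=\min\{\Pr(Y>y),\Pr(Y\le y)\}\le9c(y)+\xi .
$$

Since $\mu$ is a median and $\int_{-1}^12|y-\mu|\,dy\le4$,

$$
E=\int_{-1}^12|y-\mu|\,h(y)\,dy\le9\int_{-1}^12|y-\mu|\,c(y)\,dy+4\xi .
$$

Let $\varphi(y)=(y-\mu)|y-\mu|$. The last integral equals $\frac12\mathbb E|\varphi(Y)-\varphi(Y')|$. Moreover,

$$
|\varphi(Y)-\varphi(Y')|\le|Y-Y'|\,\big(|Y-\mu|+|Y'-\mu|\big).
$$

By the Cauchy–Schwarz inequality and (A1), the integral is at most $\sqrt{2uE/k}$. Therefore

$$
E\le9\sqrt{\frac{2uE}k}+4\xi\le\frac E2+\frac{81u}k+4\xi .
$$

It follows that $\operatorname{Var}Y\le E\le162u/k+8\xi$, and (A1) gives *iii)*. Result *ii)* is the case $\xi=0$, after rescaling $B$. ∎

## Appendix B: Proof of inequality (6)

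By symmetry assume $a\le b$, and set $x=(a/b)^{1/3}\in(0,1]$. Choose $e^{\lambda_P/2}=2$ and $e^{\lambda_Q/2}=2/x$. Then

$$
z_P=\frac a4+b+4c,\qquad z_Q=a+\frac{bx^2}4+\frac{4c}x .
$$

We prove the homogeneous inequality $z_P^3+z_Q^3\le(a+b+2c)^3$ for $0\le c\le a/8$.

Each $z$ is affine in $c$, with slope at least $4$ and value at most $a+b$ at $c=0$. Hence $z/(a+b+2c)$ increases with $c$, and it suffices to take $c=a/8$. After division by $b^3$, the claim becomes

$$
x^6\Big(x+\frac34\Big)^3\le\Big(1+\frac54x^3\Big)^3-\Big(1+\frac34x^3\Big)^3=\frac32x^3+3x^6+\frac{49}{32}x^9 .
$$

The left side is at most $\frac{343}{64}x^6<6x^6$. The right side is at least $6x^6$, because $x^3+x^9\ge2x^6$. This proves (6). For later use, note that

$$
0\le\lambda_P,\lambda_Q\le2+\ln\frac1{\min(a,b)}. \tag{B1}
$$

## Appendix C: Proof of Proposition 5

We replace the constraints by penalties, so that we never need to decide exactly whether a set is empty. We also add a determinant term to the entropy, which bounds the depth of the tree.

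Rescale the observables by a common rational factor so that $\sum_n\|A_n\|^2\le1$, adjusting $\mathcal L$ and $\eta$ accordingly. This changes all bit lengths polynomially. Define $U(\omega)$ by $g^TU(\omega)g=\operatorname{tr}\omega H[\sum_ng_nA_n]$, so that $U(\rho^{\otimes2k})=\Gamma(\rho)$. Put

$$
d=M^{2k},\quad\xi=\frac\eta{3200},\quad\zeta=\frac\xi d,\quad\Lambda=\frac{\ln d+3}\xi,\quad\theta=\frac1{d\ln(1+1/\zeta)} .
$$

A node is now a list of operators $T_j$, which is empty at the root. With it we associate the concave function on $\mathcal S$

$$
F(\omega)=S(\omega)+\theta\ln\det\Big(\mathbb I+\frac\omega\zeta\Big)-\Lambda\big[\lambda_{\max}\mathcal L(\rho_\omega,U(\omega))\big]_+-\Lambda\sum_j[\operatorname{tr}\omega T_j]_+ .
$$

The sum of the first two terms lies in $[0,\ln d+1]$. Hence, if $F(\omega)\ge-1$, each bracket $[\,\cdot\,]_+$ is at most $\xi$.

Let $\Phi=F(\omega_*)$ be the maximum of $F$. For $\tau\in\mathcal S$, let $x_i$ be the eigenvalues of $(\omega_*+\zeta\mathbb I)^{-1}(\tau+\zeta\mathbb I)$. By (3) and the concavity of the two penalty terms,

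$$
\Phi\ge F(\tau_s)\ge(1-s)\Phi+sF(\tau)+sD(\tau\|\tau_s)+\theta\sum_i\big[\ln(1-s+sx_i)-s\ln x_i\big].
$$

Rearranging, dividing by $s$ and letting $s\to0$ gives

$$
\Phi-F(\tau)\ge D(\tau\|\omega_*)+\theta\sum_i(x_i-1-\ln x_i). \tag{C1}
$$

**Solving a node.** Within its affine hull, $\mathcal S$ contains the Hilbert–Schmidt ball of radius $1/d$ around $\mathbb I/d$. Membership in $\mathcal S$ can be tested, and $F$ can be evaluated to any number of bits, in polynomial time. The ellipsoid method [23] therefore finds a rational $\tilde\omega\in\mathcal S$ with $F(\tilde\omega)\ge\Phi-\xi^2/2$ in polynomial time. By (C1) and Pinsker's inequality, $\|\tilde\omega-\omega_*\|_1\le\xi$.

Evaluate $F(\tilde\omega)$ within $1/4$, and discard the node if the result is below $-1/2$. A discarded node has $\Phi<0$. A retained node has $\Phi\ge F(\tilde\omega)\ge-1$.

**Stopping or branching.** At a retained node, approximate the largest eigenvalue of $\Gamma(\rho_{\tilde\omega})-C_kU(\tilde\omega)$. We either establish that it is at most $\eta$, or find a rational vector $g$ with $|g|\le1$ on which the quadratic form exceeds $\eta/2$.

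In the first case we return $(\rho_{\tilde\omega},U(\tilde\omega))$. This pair satisfies *ii)* by the bound on the brackets and Proposition 1 *i)*.

In the second case, approximate $\sum_ng_nA_n$ within $\xi$ in norm by a Hermitian $B$ with $\|B\|\le1$, rational eigenvalues and rational spectral projectors. Such a $B$ is obtained by orthogonalizing an approximate eigenbasis exactly. The variance and the expectation of $H[\,\cdot\,]$ each change by at most $4\xi$. Since $4\xi(1+C_k)\le\eta/4$,

$$
\Delta^2_{\rho_{\tilde\omega}}B>C_k\operatorname{tr}\tilde\omega H[B]+800\xi .
$$

By Proposition 1 *iii)*, some cut of $B$ satisfies $\min(a,b)>8c+100\xi$ in the state $\tilde\omega$. We find it by checking all cuts. In the state $\omega_*$ it satisfies

$$
\min(a,b)>8c+91\xi. \tag{C2}
$$

Create two children by appending $T_P$ and $T_Q$, respectively, to the list. The vector $g$ and the operator $B$ are computed to a precision fixed in advance, so bit lengths do not grow along a path.

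If $\mathcal L(\rho,\Gamma(\rho))\preceq0$ for some $\rho$, then by (2) there is a path along which $\rho^{\otimes2k}$ pays no penalty. Every node on this path has $\Phi\ge0$ and is retained. We may therefore declare *i)* when all leaves are discarded.

**Width.** By (B1) and (C2), $\lambda_P,\lambda_Q\le\Lambda$. For the child $P$, inequalities (C1) and (5) give

$$
F(\tau)-\Lambda[\operatorname{tr}\tau T_P]_+\le\Phi-D(\tau\|\omega_*)-\lambda_P\operatorname{tr}\tau T_P\le\Phi+\ln z_P ,
$$

and similarly for $Q$. By (6), the maxima of the children obey $e^{3\Phi_P}+e^{3\Phi_Q}\le e^{3\Phi}$. The root has $\Phi\le\ln d+1$, and retained nodes have $\Phi\ge-1$. Each level therefore contains at most $e^6d^3$ retained nodes.

**Depth.** Let $\tau$ be the maximizer at a retained child, say the child $P$. Its cut probabilities $a',c'$ satisfy $a'\le c'+\xi$. Suppose that all $x_i$ lie in $[1/2,2]$, that is,

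$$
\tfrac12(\omega_*+\zeta\mathbb I)\preceq\tau+\zeta\mathbb I\preceq2(\omega_*+\zeta\mathbb I).
$$

Taking traces against $P\otimes P$ and $P\otimes Q$ gives $a/2\le a'+\xi$ and $c'\le2c+2\xi$. Then $a\le4c+8\xi$, which contradicts (C2).

Some $x_i$ therefore lies outside $[1/2,2]$, where $x-1-\ln x>1/6$. By (C1), $\Phi_P\le F(\tau)\le\Phi-\theta/6$. Retained nodes consequently have depth at most $6(\ln d+2)/\theta$.

The width, the depth and the cost of each node are all polynomial in $d$, the input length and $\log(1/\eta)$. ∎

## Appendix D: Proof of Proposition 6

Number the vertices $1,\dots,m$. On $\mathbb C^q\otimes\mathbb C^m\otimes\mathbb C^2$ let $\Pi_{js}=|j\rangle\langle j|\otimes|s\rangle\langle s|\otimes\mathbb I$ and $\Pi_j=\sum_s\Pi_{js}$. Pauli matrices act on the last factor. We use three families of observables:

1. $\Pi_j\sigma_x$ and $\Pi_j\sigma_z$, with target $1/q$.
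2. $B_{js}=\sum_{s'\le s}\Pi_{js'}-\sum_{s'>s}\Pi_{js'}$ for $0\le s\le m$, with target $1/q-1/q^2$.
3. $\Pi_{js}+\Pi_{j's'}$ for $j<j'$ and vertices $s,s'$ that are equal or not adjacent, with target $1/q$.

There are at most $M^2$ of them.

For *i)*, let $s_1,\dots,s_q$ be a clique and take $\rho=\frac1{2q}\sum_j\Pi_{js_j}$. The first two families meet their targets with equality. Each projector in the third family has probability $0$ or $1/q$, so it meets its target too.

For *ii)*, put $\epsilon=1/(4q)$ and $p_j=\langle\Pi_j\rangle$. Since $\langle\Pi_j\sigma_x\rangle^2+\langle\Pi_j\sigma_z\rangle^2\le p_j^2$, the first family gives

$$
2p_j-p_j^2\le\frac{2(1+\epsilon)}q .
$$

As $p_j\le1$, this implies $p_j\le3/q$. Inserting that bound in the quadratic term gives $p_j\le1.01/q$ for $q\ge500$.

Let $\beta_j=\min_s|\langle B_{js}\rangle|\le p_j$. The second family gives $p_j-\beta_j^2\le(1+\epsilon)(1/q-1/q^2)$. Summing over $j$ yields

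$$
\sum_j\beta_j^2\ge\frac1q-\epsilon=\frac3{4q}.
$$

The set $J=\{j:\beta_j\ge0.6/q\}$ must have at least $q/2$ elements. Otherwise the sum would be at most $(1.01^2+0.6^2)/(2q)<3/(4q)$.

Fix $j\in J$. As $s$ increases, $\langle B_{js}\rangle$ rises from $-p_j$ to $p_j$ in steps of size $2\langle\Pi_{js}\rangle$, and it never enters the interval $(-\beta_j,\beta_j)$. Hence some vertex $s_j$ has $\langle\Pi_{js_j}\rangle\ge\beta_j\ge0.6/q$.

Suppose that two of these vertices were equal or not adjacent. The corresponding projector in the third family would have probability between $1.2/q$ and $2.02/q$. Its variance would exceed $1.19/q>(1+\epsilon)/q$, a contradiction. The vertices $s_j$ with $j\in J$ therefore form a clique of size at least $q/2$. ∎
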